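\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constraint}[theorem]{Constraint}

\newcommand{\ConGolog}{\textsf{ConGolog}}
\newcommand{\Poss}{\mathit{Poss}}
\newcommand{\Trans}{\mathit{Trans}}
\newcommand{\Do}{\mathit{Do}}
\newcommand{\Exec}{\mathit{Executable}}
\newcommand{\Force}{\mathit{AgtCanForce}}
\newcommand{\ForceBy}{\mathit{AgtCanForceBy}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\Stop}{\mathit{stop}}
\newcommand{\step}[2]{\xrightarrow{#1}_{#2}}

\title{Strategy Refinement in the Nondeterministic Situation Calculus:\\
A Short Proof via Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
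\maketitle

\begin{abstract}
We give a short, self-contained proof of the strategy refinement theorem of
Banihashemi, De Giacomo, and Lesp\'erance. The theorem says that an agent who
can force a goal, or the completion of a program, in an abstract action theory
can also do so in a concrete one, provided she can finish the implementation of
each abstract action. We argue from the side of the environment: the concrete
configurations that the agent loses form a trap, and so does their image at the
abstract level. This removes the induction on the length of a strategy and the
sequential composition of strategies. The argument covers both goals and
programs under the original hypotheses. In particular, it allows infinitely
many reactions, and concrete programs that are not situation-determined.
\end{abstract}

\section{Introduction}

A plan found in an abstract model is useful only if it can be carried out in
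the concrete one \cite{BY94}. When the environment decides the outcomes of
actions, plans become strategies, and one needs to know that the existence of a
winning strategy passes from one level to the other.

Banihashemi, De Giacomo, and Lesp\'erance \cite{BDL23} (BDL23) establish this
for the nondeterministic situation calculus \cite{DL21}, extending their
account of deterministic abstraction \cite{BDL17}. Each abstract action is
implemented by a concrete \ConGolog\ program, which the agent is assumed able
to run to completion. Their main result has two forms, one for achievement
goals and one for tasks given as programs (Theorems~17 and~18 of the extended
version). For goals, they use induction on the length of the longest branch of
the abstract strategy. At each stage, they compose a strategy for one
implementation with the strategies obtained for its outcomes. For programs,
they sketch a similar induction.

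However, this route needs more bookkeeping than appears at first. A winning
strategy need not have a longest branch: the first reaction may be any natural
number $n$, after which $n$ more actions are needed. In general, therefore, the
induction must be transfinite. Also, the sketch for programs asserts that the
translation of a situation-determined program is situation-determined, which
can fail (see Section~\ref{sec:strategic}).

In this paper, we avoid both issues by reasoning about the environment. A
\emph{trap} is a set of configurations in which the environment can keep the
play. Suppose the agent is losing at the concrete level, and take any possible
abstract action. The agent can make its implementation terminate, and the
environment can keep her losing while she does so. The resulting execution
corresponds to an abstract reaction, after which she is still losing at the
concrete level. So the environment has an answer to every abstract action, and
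the agent is losing at the abstract level too.

For goals, this is the whole argument. For programs, we add a three-case
induction on the transition rules. We use the definitions of (BDL23), but none
of its results.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Situation Calculus.}
We work in models of basic action theories \cite{Reiter01}, with the standard
reading of second-order quantifiers. Situations form a tree with root $S_0$, in
which $do(\alpha,s)$ is the child of $s$ along action $\alpha$. A situation is
\emph{executable} if the precondition $\Poss$ holds at each step leading to it.
We write $\phi[s]$ for the situation-suppressed formula $\phi$ evaluated in
$s$. As in (BDL23), the objects are a fixed countable set of standard names. We
can thus replace free variables by their values, and take actions, formulas,
and programs to be closed.

\paragraph{Nondeterministic Basic Action Theories (NDBATs).}
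In an NDBAT \cite{DL21}, the agent picks an \emph{agent action}
$a=A(\vec t\,)$, the environment picks a reaction $e$, and the \emph{system
action} $a[e]=A(\vec t,e)$ occurs. The \emph{outcomes} of $a$ in $s$ are the
situations $do(a[e],s)$ with $\Poss(a[e],s)$. We call $a$ \emph{possible} in
$s$ if it has an outcome there. In an NDBAT, this is required to be equivalent
to the agent precondition $\Poss_{ag}(a,s)$.

\paragraph{Agent Programs.}
\ConGolog\ agent programs \cite{DLL00,DL21} are given by
\[
\delta ::= a \;\mid\; \phi? \;\mid\; \delta_1;\delta_2 \;\mid\;
(\delta_1|\delta_2) \;\mid\; \pi x.\delta \;\mid\; \delta^* \;\mid\;
\delta_1\|\delta_2 ,
\]
and $\nil$ stands for $\mathit{True}?$. In situation $s$, an action is never
\emph{final}, $\delta^*$ always is, and $\phi?$ is final iff $\phi[s]$. The
programs $\delta_1;\delta_2$ and $\delta_1\|\delta_2$ are final iff both parts
are, $\delta_1|\delta_2$ iff some part is, and $\pi x.\delta$ iff some instance
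of $\delta$ is.

We write $\delta\step{a}{s}\delta'$ if, in $s$, program $\delta$ can select
action $a$ and leave the remainder $\delta'$. These \emph{steps} are generated
by the following rules.
\begin{description}
\item[(S1)] $a\step{a}{s}\nil$.
\item[(S2)] If $\delta_0\step{a}{s}\delta'$, then $\delta\step{a}{s}\delta'$
  in each of these cases: $\delta$ is $\delta_0|\gamma$ or $\gamma|\delta_0$;
  $\delta$ is $\pi x.\gamma$ and $\delta_0$ is an instance of $\gamma$;
  $\delta$ is $\gamma;\delta_0$ and $\gamma$ is final in $s$.
\item[(S3)] If $\delta_0\step{a}{s}\delta_0'$, then
  $\delta\step{a}{s}\delta_0';\gamma$ when $\delta=\delta_0;\gamma$ and when
  $\delta=\gamma=\delta_0^*$.
\item[(S4)] If $\delta_0\step{a}{s}\delta_0'$, then
  $\delta_0\|\gamma\step{a}{s}\delta_0'\|\gamma$ and
  $\gamma\|\delta_0\step{a}{s}\gamma\|\delta_0'$.
\end{description}

\paragraph{Configurations.}
An \emph{objective} $\tau$ is an agent program or a \emph{goal}, that is, a
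situation-suppressed formula $\phi$. A goal is final in $s$ iff $\phi[s]$, and
its steps are $\phi\step{a}{s}\phi$ for every $a$. A \emph{configuration} is a
pair $(\tau,s)$, and it is final if $\tau$ is final in $s$. It can move to
$(\tau',s')$ if, for some $a$, we have $\tau\step{a}{s}\tau'$ and $s'$ is an
outcome of $a$ in $s$. \emph{Reachable} means reachable in zero or more moves.

We write $\Do(\delta,s,s')$ if some final $(\delta',s')$ is reachable from
$(\delta,s)$. For \emph{system programs}, whose atoms are system actions, $\Do$
is defined in the same way, with the reactions specified by the program. A
program $\delta$ is \emph{situation-determined} (SD) in $s$ if no two distinct
configurations reachable from $(\delta,s)$ have the same situation
\cite{DLM12}.

\paragraph{Strategic Reasoning.}
A \emph{strategy} $f$ assigns to each situation an agent action or the marker
$\Stop$. Let $W_f$ be the least set $P$ of configurations satisfying:
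\begin{description}
\item[(W1)] If $f(s)=\Stop$ and $(\tau,s)$ is final, then $(\tau,s)\in P$.
\item[(W2)] If $f(s)=a$ is possible in $s$, and for each outcome $s'$ of $a$ in
  $s$ there is a step $\tau\step{a}{s}\tau'$ with $(\tau',s')\in P$, then
  $(\tau,s)\in P$.
\end{description}
A configuration is \emph{winning} if it lies in some $W_f$, and \emph{losing}
otherwise. For goals and programs alike, $(\tau,s)$ is winning exactly when
$\Force(\tau,s)$ holds in the sense of (BDL23). Appendix~\ref{app:sem} compares
the two notations.

\section{Abstraction in Nondeterministic Domains}

We now recall the hypotheses of (BDL23). Fix a model $M_h$ of a high-level (HL)
NDBAT and a model $M_l$ of a low-level (LL) NDBAT, over the same objects. Both
also satisfy the \ConGolog\ axioms.

\paragraph{Refinement Mapping.}
A refinement mapping $m=\langle m_a,m_s,m_f\rangle$ sends each HL agent action
$A(\vec x)$ to an SD LL agent program $m_a(A(\vec x))$, each HL system action
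$A(\vec x,e)$ to an SD LL system program $m_s(A(\vec x,e))$, and each HL fluent
$F(\vec x)$ to an LL formula $m_f(F(\vec x))$. It extends to formulas, action
sequences, and programs by substitution, with the empty sequence sent to
$\nil$. We abbreviate $m_f(\phi)$ to $m(\phi)$ and $m_a(\delta)$ to
$m(\delta)$.

We say that an LL situation $s_l$ \emph{refines} the HL situation
$do(\vec\alpha,S_0)$ if $\Do(m_s(\vec\alpha),S_0,s_l)$. The two constraints
below apply to every HL agent action $a$ and every $s_l$ that refines some HL
situation. (BDL23) requires the LL theory to entail them; we only need them to
hold in $M_l$.

\begin{constraint}[Proper mapping]\label{c:proper}
For all $s_l'$, $\Do(m(a),s_l,s_l')$ iff $\Do(m_s(a[e]),s_l,s_l')$ for
some~$e$.
\end{constraint}

\begin{constraint}[HL actions can be completed]\label{c:exec}
If $\Do(m(a),s_l,s_l')$ for some $s_l'$, then $(m(a),s_l)$ is winning.
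\end{constraint}

\paragraph{$m$-Bisimulation.}
We write $M_h\sim_m M_l$ if there is a relation $B$ that relates the two
initial situations and satisfies the following, for all $(s_h,s_l)\in B$ and
all HL system actions $\alpha$:
\begin{description}
\item[(atoms)] $F(\vec t\,)[s_h]$ iff $m(F(\vec t\,))[s_l]$, for every HL
  fluent atom $F(\vec t\,)$.
\item[(forth)] If $\Poss(\alpha,s_h)$, then some $s_l'$ has
  $\Do(m_s(\alpha),s_l,s_l')$ and $(do(\alpha,s_h),s_l')\in B$.
\item[(back)] If $\Do(m_s(\alpha),s_l,s_l')$, then $\Poss(\alpha,s_h)$ and
  $(do(\alpha,s_h),s_l')\in B$.
\end{description}
\emph{From now on, we assume that $M_h\sim_m M_l$ and that
Constraints~\ref{c:proper} and~\ref{c:exec} hold.}

\paragraph{Example.}
At the high level, the agent can $\mathit{Flip}$ a coin, with the reaction
deciding the fluent $\mathit{Heads}$, or $\mathit{Place}$ it heads up. The low
level has copies $\mathit{flip}$, $\mathit{place}$, and $\mathit{heads}$ of
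these, and an action $\mathit{grab}$ with one reaction and no effect. All agent
actions are always possible. Let
$m(\mathit{Flip})=\mathit{grab};\mathit{flip}$ and
$m(\mathit{Place})=\mathit{grab};\mathit{place}$, let $m_s$ pass the reaction
to the second action, and let $m(\mathit{Heads})=\mathit{heads}$. Our
assumptions hold, with $B$ relating the situations that agree on the coin.

\section{Results about Traps}

The following notion comes from the theory of games on graphs
\cite{Zielonka98}.

\begin{definition}[Trap]
A set $T$ of configurations is a \emph{trap} if, for every $(\tau,s)\in T$ and
every $a$ possible in $s$, there is an outcome $s'$ of $a$ in $s$ such that
$(\tau',s')\in T$ whenever $\tau\step{a}{s}\tau'$.
\end{definition}

Note that a trap may contain final configurations. Our first lemma is the
classical argument for the determinacy of open games \cite{GS53}, and it holds
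at either level.\footnote{All proofs are given in full in
Appendix~\ref{app:proofs}.}

\begin{lemma}\label{lem:trap}
(a) The losing configurations form a trap with no final member.
(b) A trap that contains a winning configuration $c$ contains a final
configuration reachable from $c$.
\end{lemma}

The second lemma is the only place where the bisimulation and the constraints
are used. Its first two parts are known \cite{BDL17,BDL23}. The third turns the
environment's LL answers into an HL reaction.

\begin{lemma}\label{lem:lift}
(a) Every executable HL situation has a refinement.
(b) If $s_l$ refines $s_h$, then $\phi[s_h]$ iff $m(\phi)[s_l]$, for every HL
situation-suppressed formula $\phi$.
(c) Let $s_l$ refine $s_h$ and let $a$ be possible in $s_h$. Every LL trap
containing $(m(a),s_l)$ contains a final program configuration $(\rho,s_l')$
such that $s_l'$ refines an outcome of $a$ in $s_h$.
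\end{lemma}

\section{Results about Strategic Reasoning}\label{sec:strategic}

\paragraph{Achievement Goals.}
Consider the HL situations that have a refinement in which the translated goal
is losing. By Lemma~\ref{lem:lift}, they give a trap in which the goal never
holds. This yields Theorem~17 of (BDL23):

\begin{theorem}[BDL23]\label{thm:goal}
Let $\vec\alpha$ be an HL system action sequence and $\phi$ an HL
situation-suppressed formula. If
$M_h\models \Exec(do(\vec\alpha,S_0))\land\Force(\phi,do(\vec\alpha,S_0))$,
then
\[
M_l\models (\exists s.\,\Do(m_s(\vec\alpha),S_0,s))\land
\forall s.\,\bigl(\Do(m_s(\vec\alpha),S_0,s)\supset\Force(m_f(\phi),s)\bigr).
\]
\end{theorem}

\paragraph{Temporally Extended Goals/Tasks.}
For programs, we must also keep track of the remainder. Given LL agent programs
$\sigma$ and $\rho$, write $\sigma\sqsubseteq_s\rho$ if $\rho$ has all the
options of $\sigma$ in $s$. That is, $\rho$ is final in $s$ whenever $\sigma$
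is, and $\sigma\step{b}{s}\sigma'$ implies $\rho\step{b}{s}\sigma'$. A trap $T$
is \emph{downward closed} if $(\rho,s)\in T$ and $\sigma\sqsubseteq_s\rho$
imply $(\sigma,s)\in T$. For such traps, Lemma~\ref{lem:lift}(c) extends from
actions to steps of programs:

\begin{lemma}\label{lem:step}
Let $s_l$ refine $s_h$, and let $\delta$ be an HL agent program without $\|$.
(a) If $(\delta,s_h)$ is final, so is $(m(\delta),s_l)$.
(b) Let $\delta\step{a}{s_h}\delta'$ with $a$ possible in $s_h$. Every downward
closed LL trap containing $(m(\delta),s_l)$ contains $(m(\delta'),s_l')$ for
some $s_l'$ that refines an outcome of $a$ in $s_h$.
\end{lemma}

The argument for goals then gives Theorem~18 of (BDL23):

\begin{theorem}[BDL23]\label{thm:prog}
Let $\vec\alpha$ be an HL system action sequence and $\delta$ an HL agent
program without $\|$ that is SD in $do(\vec\alpha,S_0)$. If
$M_h\models \Exec(do(\vec\alpha,S_0))\land\Force(\delta,do(\vec\alpha,S_0))$,
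then
\[
M_l\models (\exists s.\,\Do(m_s(\vec\alpha),S_0,s))\land
\forall s.\,\bigl(\Do(m_s(\vec\alpha),S_0,s)\supset\Force(m_a(\delta),s)\bigr).
\]
\end{theorem}

\paragraph{Example Cont.}
The program $\mathit{Flip}\,|\,\mathit{Place}$ is SD. Its translation is not,
since it has two remainders after $\mathit{grab}$. Our proof never needs an LL
program to be SD, so this causes no difficulty. The hypothesis on the HL
program, on the other hand, cannot be dropped. The program
$(\mathit{Flip};\mathit{Heads}?)\,|\,(\mathit{Flip};\neg\mathit{Heads}?)$ is
winning, because (W2) lets the remainder depend on the outcome. Its translation
is losing, because the remainder must be chosen after $\mathit{grab}$, before
the coin lands.

\paragraph{Refining a Given Strategy.}
As stated in (BDL23) and above, the theorems only assert that an LL strategy
exists. The same proofs show that it can be taken to refine the HL one. Call
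$s'$ an \emph{end} of $f$ from $s$ if following $f$ from $s$ can lead to $s'$
and $f(s')=\Stop$.

\begin{corollary}\label{cor:refine}
In either theorem, let strategy $f_h$ witness the hypothesis and let $s_l$
refine $do(\vec\alpha,S_0)$. The winning LL strategy at $s_l$ can be chosen so
that each of its ends from $s_l$ refines an end of $f_h$ from
$do(\vec\alpha,S_0)$.
\end{corollary}

\section{Discussion}

The framework and both theorems are due to (BDL23), and we know of no other
proof of these statements. Our use of properness followed by (back), to read an
HL reaction off an LL execution, also comes from their proof. Traps are a
standard tool \cite{GS53,Zielonka98}, and transferring strategic ability along
a step-by-step relation between games is the idea of alternating simulation
\cite{AHKV98}. Our contribution is to apply Lemma~\ref{lem:trap}(b) at both
levels, once to run through an implementation and once to refute the HL
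strategy, and to extend this to programs by Lemma~\ref{lem:step}. Strategies
are combined only in Lemma~\ref{lem:trap}(a), across a single primitive action.
Implementations that use concurrency, perform no action, or have executions of
unbounded length need no separate treatment. The price is that we argue by
contraposition and do not write the LL strategy down.

Later work proves related transfer results in other settings. Lesp\'erance et
al.\ \cite{LDRK24} treat synchronous multi-agent games and an alternating-time
$\mu$-calculus. De Giacomo et al.\ \cite{DLM25} treat generalized planning with
LTL goals and trace constraints. \'Sliwka et al.\ \cite{SJK26} abstract modules
of finite hierarchical games by matching strategies and their plays. It would
be interesting to know whether traps shorten any of these arguments, and
whether they help with HL programs whose implementations are interleaved.

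\appendix

\section{Proofs}\label{app:proofs}

\paragraph{Lemma~\ref{lem:trap}.}
\emph{(a) The losing configurations form a trap with no final member.
(b) A trap that contains a winning configuration $c$ contains a final
configuration reachable from $c$.}

\begin{proof}
(a) A final configuration is won by stopping. Suppose the trap condition fails
for a losing $(\tau,s)$ and a possible $a$. Then for each outcome $s'$ we can
choose a step $\tau\step{a}{s}\tau'$ and a strategy $f_{s'}$ that wins
$(\tau',s')$. The subtrees rooted at the outcomes are disjoint and omit $s$. So
some $f$ has $f(s)=a$ and agrees with each $f_{s'}$ on the subtree of $s'$.
Since (W1) and (W2) only look forward in the tree, each chosen $(\tau',s')$ is
in $W_f$. Hence $(\tau,s)\in W_f$, a contradiction.

(b) The members of the trap that are reachable from $c$ again form a trap. If
none of them is final, the complement of this smaller trap satisfies (W1) and
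(W2) for every $f$. It then includes every $W_f$ but omits $c$, so $c$ is
losing.
\end{proof}

\paragraph{Lemma~\ref{lem:lift}.}
\emph{(a) Every executable HL situation has a refinement.
(b) If $s_l$ refines $s_h$, then $\phi[s_h]$ iff $m(\phi)[s_l]$.
(c) If also $a$ is possible in $s_h$, every LL trap containing $(m(a),s_l)$
contains a final program configuration $(\rho,s_l')$ with $s_l'$ refining an
outcome of $a$ in $s_h$.}

\begin{proof}
(a, b) A sequence of programs is executed by executing its parts in turn. So
the refinements of $do(\alpha,s_h)$ are the $s_l'$ such that
$\Do(m_s(\alpha),s_l,s_l')$ for some refinement $s_l$ of $s_h$. By induction on
$s_h$, (back) shows that $(s_h,s_l)\in B$ whenever $s_l$ refines $s_h$, and
(forth) then gives (a). Part (b) follows from (atoms), since $m$ commutes with
connectives and quantifiers and the models have the same objects.

(c) By (forth) and Constraint~\ref{c:proper}, $m(a)$ has a terminating
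execution from $s_l$. So $(m(a),s_l)$ is winning by Constraint~\ref{c:exec}. By
Lemma~\ref{lem:trap}(b), the trap contains a final $(\rho,s_l')$ reachable from
it. Thus $\Do(m(a),s_l,s_l')$, and Constraint~\ref{c:proper} gives $e$ with
$\Do(m_s(a[e]),s_l,s_l')$. Then $s_l'$ refines $do(a[e],s_h)$, which is an
outcome of $a$ by (back).
\end{proof}

\paragraph{Theorem~\ref{thm:goal}.}
The first conjunct is Lemma~\ref{lem:lift}(a). It remains to show that
\emph{if $(\phi,s_h)$ is winning and $s_l$ refines $s_h$, then $(m(\phi),s_l)$
is winning.}

\begin{proof}
We must show that there is no winning configuration in
\[
H=\{(\phi,s_h) : (m(\phi),s_l)\text{ is losing for some $s_l$ refining }s_h\}.
\]
By Lemma~\ref{lem:lift}(b), $H$ has no final member. So by
Lemma~\ref{lem:trap}(b) it suffices to show that $H$ is a trap.

Let $T$ consist of all LL program configurations $(\rho,s)$ such that
$(m(\phi),s)$ is losing. This is a trap by Lemma~\ref{lem:trap}(a), because a
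goal steps to itself on every action. Take $(\phi,s_h)\in H$ with witness
$s_l$, and $a$ possible in $s_h$. Then $(m(a),s_l)\in T$. By
Lemma~\ref{lem:lift}(c), some outcome $s_h'$ of $a$ has a refinement $s_l'$
with $(m(\phi),s_l')$ losing. Hence $(\phi,s_h')\in H$.
\end{proof}

\paragraph{Lemma~\ref{lem:step}.}
\emph{Let $s_l$ refine $s_h$, and let $\delta$ be an HL agent program without
$\|$. (a) If $(\delta,s_h)$ is final, so is $(m(\delta),s_l)$.
(b) If $\delta\step{a}{s_h}\delta'$ with $a$ possible in $s_h$, every downward
closed LL trap $T$ containing $(m(\delta),s_l)$ contains some
$(m(\delta'),s_l')$ with $s_l'$ refining an outcome of $a$ in $s_h$.}

\begin{proof}
(a) The condition for $\delta$ to be final is built by $\land$, $\lor$, and
$\exists$ from its tests, from $\mathit{True}$ for iterations, and from
$\mathit{False}$ for actions. Translation preserves the value of each test, by
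Lemma~\ref{lem:lift}(b). Otherwise it only replaces occurrences of
$\mathit{False}$, so a true condition stays true.

(b) We use induction on the derivation of the step, for all $T$ at once.

\emph{Case (S1).} Lemma~\ref{lem:lift}(c) gives a final $(\rho,s_l')\in T$ with
$s_l'$ as required. Since $\nil$ has no steps,
$m(\delta')=\nil\sqsubseteq_{s_l'}\rho$. So $(m(\delta'),s_l')\in T$.

\emph{Case (S2).} We have $m(\delta_0)\sqsubseteq_{s_l}m(\delta)$, using (a)
when $\delta=\gamma;\delta_0$. So $(m(\delta_0),s_l)\in T$, and the induction
hypothesis applies.

\emph{Case (S3).} We have $m(\delta_0);m(\gamma)\sqsubseteq_{s_l}m(\delta)$.
Indeed, either the two sides are equal, or they have the form $\rho;\rho^*$ and
$\rho^*$, where the latter is final and has the same steps as the former. So
$(m(\delta_0),s_l)$ belongs to
\[
T'=\{(\rho,s) : (\rho;m(\gamma),\,s)\in T\}.
\]
The set $T'$ is a trap, because $\rho\step{b}{s}\rho'$ implies
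$\rho;m(\gamma)\step{b}{s}\rho';m(\gamma)$. It is downward closed, because
$\sigma\sqsubseteq_s\rho$ implies
$\sigma;m(\gamma)\sqsubseteq_s\rho;m(\gamma)$. The induction hypothesis gives
$(m(\delta_0'),s_l')\in T'$ with $s_l'$ as required, and this says that
$(m(\delta'),s_l')\in T$.
\end{proof}

\paragraph{Theorem~\ref{thm:prog}.}
Again the first conjunct is Lemma~\ref{lem:lift}(a). It remains to show that
\emph{if $\delta$ has no $\|$ and is SD in $s_h$, $(\delta,s_h)$ is winning,
and $s_l$ refines $s_h$, then $(m(\delta),s_l)$ is winning.}

\begin{proof}
Let $H$ consist of all $(\delta,s_h)$ such that $\delta$ has no $\|$, $\delta$
is SD in $s_h$, and $(m(\delta),s_l)$ is losing for some $s_l$ refining $s_h$.
By Lemma~\ref{lem:step}(a), $H$ has no final member. As before, it suffices to
show that $H$ is a trap.

Let $T$ be the trap of losing LL program configurations. It is downward closed:
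if $\sigma\sqsubseteq_s\rho$, then the rule that puts $(\sigma,s)$ in $W_f$
also puts $(\rho,s)$ there. Take $(\delta,s_h)\in H$ and $a$ possible in $s_h$.
If $\delta$ has no step on $a$, any outcome meets the trap condition. Otherwise
$\delta\step{a}{s_h}\delta'$ for exactly one $\delta'$, since $\delta$ is SD
and $a$ has an outcome. By Lemma~\ref{lem:step}(b), some outcome $s_h'$ of $a$
has a refinement $s_l'$ with $(m(\delta'),s_l')\in T$. As $(\delta',s_h')$ is
reachable from $(\delta,s_h)$, the program $\delta'$ has no $\|$ and is SD in
$s_h'$. Hence $(\delta',s_h')\in H$.
\end{proof}

\paragraph{Corollary~\ref{cor:refine}.}
\emph{The LL strategy can be chosen so that each of its ends refines an end of
$f_h$.}

\begin{proof}
For a set $G$ of situations, introduce objectives $\tau^G$. Let
$\tau^G\step{a}{s}(\tau')^G$ iff $\tau\step{a}{s}\tau'$, and let $\tau^G$ be
final in $s$ iff $\tau$ is final in $s$ and $s\in G$. By induction on (W1) and
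(W2), $f$ wins $(\tau^G,s)$ iff it wins $(\tau,s)$ and all its ends from $s$
lie in $G$. Lemma~\ref{lem:trap} holds for these objectives too, since its
proof does not depend on how steps and final configurations are defined.

Let $G_h$ be the set of ends of $f_h$ from $do(\vec\alpha,S_0)$, and $G_l$ the
set of their refinements. In the proofs of the two theorems, attach $G_h$ to
the objectives in $H$. In the definitions of $H$ and $T$, read ``$(\tau,s)$ is
losing'' as ``$(\tau^{G_l},s)$ is losing''. Then $T$ is still a trap, and is
still downward closed in the second proof. The set $H$ still has no final
member, since refinements of members of $G_h$ lie in $G_l$. The rest of each
proof is unchanged.
\end{proof}

\section{Additional Details on the Semantics}\label{app:sem}

We check that Section~\ref{sec:prelim} only changes the notation of (BDL23).
The conditions for being final are the same. Their transition axiom for an
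agent action says that $\Trans(a,s,\delta',s')$ holds iff $\delta'=\nil$ and
$s'$ is an outcome of $a$ in $s$. Their other axioms are (S2)--(S4), with the
new situation $s'$ passed from premise to conclusion in place of the label $a$.
Hence
\[
\Trans(\delta,s,\delta',do(a[e],s))\quad\text{iff}\quad
\Poss(a[e],s)\text{ and }\delta\step{a}{s}\delta'. \tag{$*$}
\]
So our moves are their transitions, and our $\Do$ on agent programs is their
$\Do_{ag}$.

They define $\Force(\tau,s)$ as $\exists f.\,\ForceBy(\tau,s,f)$, where
$\ForceBy$ is the least predicate $P$ closed under two rules. The first rule is
(W1). For goals, the premise of the second is that $f(s)=a\neq\Stop$,
$\Poss_{ag}(a,s)$, and $P$ holds at every outcome of $a$. This is (W2). For
programs, the premise is that $f(s)=a\neq\Stop$, that $(\delta,s)$ has a
transition to $do(a[e],s)$ for some $e$, and that for each such $e$ one of
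these transitions leads into $P$. By $(*)$, if there is one such $e$, then they
are exactly the $e$ with $\Poss(a[e],s)$. So this rule is also (W2).

\end{document}
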